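\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\g}{{\mathbb G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}
\title{A bound on the secant defect independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarsfeld and Van de Ven asked whether a projective manifold whose
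secant variety is not the whole space can have secant defect greater
than $8$. We prove that the defect is at most $10$, in every
dimension, if the secant variety is a normal hypersurface and the
general entry locus is irreducible. For normal secant varieties of
codimension $c$ the bound is $4c+6$. We also show, with no hypothesis
on normality or entry loci, that a larger defect forces the secant
variety to be singular in codimension at most $2c+3$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset\p^N$ be a non-degenerate complex projective manifold of
dimension $n$, with secant variety $SX$. Put $s:=\dim SX$ and
$c:=N-s$, and let $\delta:=2n+1-s$ be the secant defect. The
\emph{entry locus} $\Sigma_z$ of a general point $z\in SX$ is the
closure of the set of points of $X$ lying on a secant line through
$z$. It has dimension $\delta$. Our main result is the following:

\begin{theorem}\label{thm:main}
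Let $X\subset\p^N$ be a non-degenerate manifold with $SX\neq\p^N$. If
$SX$ is normal and the general entry locus is irreducible, then
$$\delta\leq 4c+6.$$
\end{theorem}

Lazarsfeld and Van de Ven \cite{l-v} asked whether there is a manifold
with $SX\neq\p^N$ and $\delta>8$. The value $8$ is attained by the
Severi variety $E^{16}\subset\p^{26}$, whose secant variety is a
normal cubic hypersurface. For hypersurfaces we obtain an absolute
bound:

\begin{corollary}\label{cor:main}
Let $X\subset\p^N$ be a non-degenerate manifold with irreducible
general entry locus. If $SX$ is a hypersurface which is non-singular
in codimension one, then $\delta\leq 10$.
\end{corollary}

The earlier bounds grow with the dimension. Zak's theorem on linear
normality gives $\delta\leq n/2$ \cite[Ch.~II]{zak}. If the entry loci
are unions of quadrics and $\delta\geq3$, Russo proved that
$2^{\lfloor(\delta-1)/2\rfloor}$ divides $n-\delta$
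\cite[Theorem 2.8]{rus} (see \cite{lan} and \cite{nash} for the
Clifford modules behind this fact). Theorem \ref{thm:main} restricts
neither $n$ nor the degree of the entry loci. For instance, its
hypotheses hold for the Scorza varieties \cite[Ch.~VI]{zak}, but also
for the section of $E^{16}$ by a general hypersurface of degree
$d\geq 2$, whose entry loci are complete intersections of type
$(2,d,d-1)$ in $\p^9$.

We deduce Theorem \ref{thm:main} from two opposite estimates on the
singular locus of $SX$. The first one holds for every manifold:

\begin{theorem}\label{thm:singular}
Let $X\subset\p^N$ be a non-degenerate manifold with $SX\neq\p^N$. If
$\delta\geq 4c+7$, then $\Sing SX$ has a component of codimension at
most $2c+3$ in $SX$.
\end{theorem}

The second one says that, when the defect is large, normality implies
smoothness in high codimension:

\begin{theorem}\label{thm:smooth}
Let $X\subset\p^N$ be a non-degenerate manifold with $SX\neq\p^N$. If
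$SX$ is normal and the general entry locus is irreducible, then
$\Sing SX$ has codimension at least $\delta/2$ in $SX$.
\end{theorem}

These results fall short of a complete answer to the question of
Lazarsfeld and Van de Ven. The values $\delta=9,10$ are not excluded
in Corollary \ref{cor:main}, and we can remove neither the hypotheses
of Theorem \ref{thm:main} nor the dependence on $c$ (cf.\ Remark
\ref{rem:limits}).

\section{Proofs}\label{sec:proofs}
There is nothing to prove if $\delta\leq2$, so from now on we assume
$c\geq1$ and $\delta\geq3$. We write $\p^N=\p(V)$ for the space of
lines in $V$. A hat denotes the affine cone, $\hat T_x\subset V$ is
the cone over the embedded tangent space $T_xX$, and $\tilde x\in V$
is a non-zero vector over $x$. The hyperplane class of $X$ is $h$. We
will use the following known results.

\begin{theorem}\label{thm:known}
Under the above assumptions:
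\begin{enumerate}
\item[(i)] $SX$ is the union of the tangent spaces $T_xX$.
\item[(ii)] The locus along which a hyperplane is tangent to $X$ has
dimension at most $s-1-n=n-\delta$. Moreover, $n\geq2\delta$.
\item[(iii)] $H^i(\p^N,\mathbb Q)\cong H^i(X,\mathbb Q)$ for
$i\leq\delta-1$, and $\operatorname{Pic}X=\mathbb Zh$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is due to Fulton and Hansen \cite{f-h}. Part (ii) is Zak's
theorem on tangencies in the form given by Sierra
\cite[Theorem 1]{sie}. The last inequality follows by applying it to a
hyperplane tangent to $SX$ at a general point $z$, which is tangent to
$X$ along $\Sigma_z$. Part (iii) is the Barth--Larsen theorem
\cite[Section 3.2]{laz} for an isomorphic projection of $X$ into
$\p^s$.
\end{proof}

\begin{theorem}[Le Potier]\label{thm:lp}
Let $\cG$ be an ample vector bundle of rank $e$ on a projective
manifold $Z$ of dimension $k$. Then $H^q(Z,\Omega_Z^p\otimes\cG^*)=0$
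for $p+q\leq k-e$, and $H^q(Z,\Lambda^2\cG^*)=0$ for $q\leq k-e+1$.
\end{theorem}

\begin{proof}
This is the Serre dual of \cite[Theorem 7.3.5]{laz}.
\end{proof}

We need two parametrizations of $SX$. The \emph{tangent map} is the
second projection
$$\psi:\cT:=\{(x,z)\mid x\in X,\ z\in T_xX\}\longrightarrow SX.$$
It is surjective and $\dim\cT=2n$, so its general fibre has dimension
$\delta-1$. Next, let $Y$ be the blow-up of $X\times X$ along the
diagonal $\Delta$, with exceptional divisor $E$. Each $p\in Y$ defines
a secant or tangent line $\ell_p$. The \emph{secant map} is
$$\sigma:\cS:=\{(p,z)\mid p\in Y,\ z\in\ell_p\}\longrightarrow SX.$$
The divisor $\cE\subset\cS$ lying over $E$ is the blow-up of $\cT$
along the section $\{z=x\}$, and $\sigma$ induces $\psi$ on it. For
$z\notin X$ we have
\begin{equation}\label{eq:affine}
\sigma^{-1}(z)\cap\cE=\psi^{-1}(z),\qquad
\sigma^{-1}(z)\setminus\cE\cong
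\{(\tilde x,\tilde y)\in\hat X\times\hat X\mid
\tilde x+\tilde y=\tilde z\},
\end{equation}
and the last variety is affine.

Exchanging the factors of $X\times X$ defines an involution $\iota$ of
$\cS$ with fixed locus $\cE$, and $\sigma\iota=\sigma$. In local
coordinates on $X$, the map $Y\to X\times X$ is
$(u,w,t)\mapsto(u+tw,u-tw)$ and the involution is $t\mapsto-t$. Hence:
\begin{itemize}
\item[$(*)$] At a point $(p,z)\in\cE$, the $(-1)$-eigenspace of
$d\iota$ is a line transversal to $\cE$. Each of the two projections
$\cS\to X$ maps it onto the tangent direction of $\ell_p$.
\end{itemize}

For $x,y\in X$ put
$$\eps(x,y):=s-\dim\langle T_xX,T_yX\rangle,\qquad\text{so that}\quad
\dim(\hat T_x\cap\hat T_y)=\delta+\eps(x,y).$$
By Terracini's lemma, $\eps=0$ on a dense open set, and $d\sigma$ has
rank $s-\eps(x,y)$ at $(x,y,z)$ when the three points are distinct.
Let $R_i\subset X\times X$ be the closed set where $\eps\geq i$ (the
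set $R_1$ is essentially the Terracini locus of \cite{b-c}). These
sets are studied in Section \ref{sec:tangent}, and we will use Lemma
\ref{lem:jump} and Proposition \ref{prop:pairs} from there.

\begin{lemma}\label{lem:arc}
Let $z\in SX$ be general and let $x\in X$ be any point with
$z\in T_xX$. Then there is a smooth arc $x(t)$ in $X$, with $x(0)=x$
and tangent line $\langle x,z\rangle$, such that
$z\in\langle x(t),x(-t)\rangle$ and $\eps(x(t),x(-t))=0$ for
$t\neq0$.
\end{lemma}

\begin{proof}
By generic smoothness of $\sigma$ and $\psi$, the map $d\sigma$ has
rank $s$ along $\sigma^{-1}(z)$, and this fibre is smooth and
transversal to $\cE$. Linearizing $\iota$ on the fibre at the point
$(x,z)$, we find an arc transversal to $\cE$ on which $\iota$ acts by
$t\mapsto-t$. By $(*)$, its first projection is the required arc.
\end{proof}

The main ingredient of the proof of Theorem \ref{thm:singular} is a
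quadratic form on the intersection of two tangent spaces. Consider the
rational map
$$g:X\times X\dashrightarrow\g(s,N),\qquad
(x,y)\mapsto\langle T_xX,T_yX\rangle.$$
On a dense open subset of $\cS$ it agrees with $\sigma$ followed by
the Gauss map of $SX$. As $\cS\to Y$ is a $\p^1$-bundle, we deduce:
\begin{itemize}
\item[$(**)$] If $\ell_p$ contains a smooth point $z$ of $SX$, then
$g$ is regular at $p\in Y$ and $g(p)=T_zSX$.
\end{itemize}
The map $g$ is symmetric, and it is not constant because $X$ is
non-degenerate. So, by Theorem \ref{thm:known}(iii), its Pl\"ucker
coordinates span a linear system
$M\subset H^0(X\times X,\cO(a,a))$ without fixed components, for some
$a>0$. We view $B\in M$ as a function on $\hat X\times\hat X$. Where
$B\neq0$, the mixed second derivative
$$\theta_B:=d_xd_y\log B$$
is a bilinear form on $\hat T_x\times\hat T_y$. It is homogeneous of
degree $-1$ in each of $\tilde x$ and $\tilde y$, and
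$\theta_B(\tilde x,\cdot)=\theta_B(\cdot,\tilde y)=0$ by Euler's
formula.

\begin{lemma}\label{lem:nonzero}
For general $B\in M$ and general $x,y\in X$, the quadratic form
$\xi\mapsto\theta_B(\xi,\xi)$ on $\hat T_x\cap\hat T_y$ is not zero.
\end{lemma}

\begin{proof}
Let $m$ be the order of $B$ along $E$. On $Y$, the map $g$ is given by
a linear system in $|\cO(a,a)(-mE)|$ without fixed components. For
general $z\in SX$, it is regular and constant along the complete
variety $\sigma^{-1}(z)\subset Y$ by $(**)$. So $\cO(a,a)(-mE)$ is
trivial there. Since $\cO(a,a)$ is not, we get $m>0$.

Take a general $(x,z)\in\cT$ and an arc as in Lemma \ref{lem:arc}. The
map $(t,u)\mapsto(x(t),x(u))$ lifts to $Y$. The lift sends the origin
to a general point of $E$ and pulls $E$ back to the reduced divisor
$t=u$. Therefore $B(\tilde x(t),\tilde x(u))$ is $(t-u)^m$ times a
unit, and
$$\theta_B(\tilde x'(t),\tilde x'(u))=\frac{m}{(t-u)^2}
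+\text{a holomorphic function}.$$
This is non-zero for $u=-t$ and small $t\neq0$. Now write
$\tilde z=\alpha(t)\tilde x(t)+\beta(t)\tilde x(-t)$, where
$\alpha\beta\neq0$. Differentiating, we obtain a vector
$$\xi:=\alpha'\tilde x(t)+\alpha\tilde x'(t)
=-\beta'\tilde x(-t)+\beta\tilde x'(-t)$$
of $\hat T_{x(t)}\cap\hat T_{x(-t)}$ with
$\theta_B(\xi,\xi)=\alpha\beta\,\theta_B(\tilde x'(t),\tilde x'(-t))
\neq0$. Since $\eps(x(t),x(-t))=0$, and the spaces
$\hat T_x\cap\hat T_y$ form a vector bundle over the open set
$\eps=0$, the lemma follows.
\end{proof}

If $SX$ has few singularities, these forms glue to a global section of
a sheaf that has no sections by Theorem \ref{thm:lp}:

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Put $k:=2c+3$, so that $k<\delta/2$, and assume that $\Sing SX$ has
codimension greater than $k$. Let $U\subset X\times X$ be the open set
obtained by removing $\Delta$, the pairs whose secant line lies in
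$\Sing SX$, and all the components of codimension greater than $k$ of
the sets $R_i$. By Proposition \ref{prop:pairs}(i) and the inequality
$n>k$, the complement of $U$ has codimension greater than $k$. By
$(**)$, the map $g$ is regular on $U$. Thus $M$ has no base points in
$U$, and $g(x,y)$ contains $T_xX$ and $T_yX$ for every $(x,y)\in U$.

\smallskip
\emph{Step 1: a reduced scheme.} In the total space of the bundle
$\hat T_x\oplus\hat T_y$ over $U$, let $A$ be the subscheme where the
two vectors are equal in $V$. Its points are the triples $(x,y,\xi)$
with $\xi\in\hat T_x\cap\hat T_y$. The difference of the two vectors
lies in the subbundle of rank $s+1$ of $V\otimes\cO_U$ defined by $g$.
So $A$ is locally given by $s+1$ equations, and each of its components
has dimension at least $(4n+2)-(s+1)=2n+\delta$.

On the other hand, by Proposition \ref{prop:pairs}(ii), a component of
$R_i$ meeting $U$ has codimension at least $i$. Hence the part of $A$
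where $\eps=i$ has dimension at most $2n+\delta$, with equality only
over components of codimension exactly $i$. It follows that $A$ is a
local complete intersection of dimension $2n+\delta$ and, again by
Proposition \ref{prop:pairs}(ii), that each component of $A$ dominates
$\widehat{SX}$ through $\xi$. Now $A$ is an open subscheme of the
fibre product of the total space of $\hat T$ with itself over
$\widehat{SX}$. This fibre product is smooth over a dense open subset
of $\widehat{SX}$. So $A$ is generically reduced, and therefore
reduced.

\smallskip
\emph{Step 2: gluing.} We claim that
$\theta_B(\xi,\xi)=\theta_{B'}(\xi,\xi)$ on the open subset of $A$
where $BB'\neq0$. By Step 1, it is enough to check this when $z:=[\xi]$
is a general point of $SX$. The closure $\Pi$ of the fibre through $z$
of the Gauss map of $SX$ is then a linear subspace
\cite[Ch.~I, Theorem 2.3]{zak}. By $(**)$, it contains every secant
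line through $z$. Apply Lemma \ref{lem:arc} to $(x,z)$ and $(y,z)$.
The resulting arcs $x(t)$ and $y(u)$ lie in $\Pi$, and so does the
line $\langle x(t),y(u)\rangle$. For small $t$ and $u$ this line
contains a smooth point of $SX$, because $(x,y)\in U$. Thus
$g(x(t),y(u))=T_zSX$, and $B/B'$ is constant on the product of the two
arcs. Modulo $\tilde x$ and $\tilde y$ respectively, their tangent
vectors are non-zero multiples of $\xi$. Applying
$\partial_t\partial_u$ to $\log(B/B')$ proves the claim.

\smallskip
\emph{Step 3: restriction to a $k$-fold.} Fix a general $x\in X$. Let
$Z\subset X$ be the smooth $k$-fold cut out by general hypersurfaces
of degrees $d_1,\dots,d_{n-k}$, each sufficiently large with respect
to the preceding choices. Then $\{x\}\times Z\subset U$, and the part
$A_Z$ of $A$ lying over $\{x\}\times Z$ has dimension $k+\delta$.

Let $W\subset V^*$ be the annihilator of $\hat T_x$, and let
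$\cL\subset W\otimes\cO_Z$ be the subbundle of rank $c$ whose fibre at
$y$ is the annihilator of $g(x,y)$. Put $\cF:=(W\otimes\cO_Z)/\cL$.
Let $\cJ:=\hat T^*$ be the bundle of first order principal parts of
$\cO_X(1)$. Restricting linear forms gives a map $\cF\to\cJ|_Z$. If
$\cQ$ is its cokernel, then $A_Z=\operatorname{Spec}\Sym\cQ$. The
codimension of $A_Z$ in the total space of $\hat T|_Z$ is
$n+1-\delta$, which is the rank of $\cF$. So the Koszul complex is
exact, and its part of degree two reads
\begin{equation}\label{eq:koszul}
0\to\Lambda^2\cF\to\cF\otimes\cJ|_Z\to\Sym^2\cJ|_Z\to\Sym^2\cQ\to0.
\end{equation}
By Step 2, the forms $\theta_B(\xi,\xi)$ define a global section of
$(\Sym^2\cQ)(-1)$. It is non-zero by Lemma \ref{lem:nonzero}.

\smallskip
\emph{Step 4: vanishing.} In view of \eqref{eq:koszul}, we reach a
contradiction if we show that
\begin{equation}\label{eq:three}
H^0(Z,(\Sym^2\cJ)(-1))=H^1(Z,\cF\otimes\cJ(-1))
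=H^2(Z,(\Lambda^2\cF)(-1))=0.
\end{equation}

First we check that $\cL^*$ is ample. The fibre of
$\p(\cL)\to\p(V^*)$ over a hyperplane $H$ is contained in $Z\cap C_H$,
where $C_H$ is the locus along which $H$ is tangent to $X$. By Theorem
\ref{thm:known}(ii), $\dim C_H\leq n-\delta\leq n-k$. Containing a
given variety of positive dimension imposes more than $d$ conditions
on hypersurfaces of degree $d$, while $H$ depends on $N$ parameters.
Hence, if all $d_j\geq N$, each successive hypersurface lowers the
dimension of what remains of every $C_H$, until it is finite. So
$\p(\cL)\to\p(V^*)$ is finite, as required.

A section of $(\Sym^2\cJ)(-1)$ on $X$ is a section of
$\psi^*\cO(2)\otimes\cO_X(-1)$ on $\cT$. It vanishes, since this line
bundle is negative on the general fibre of $\psi$, which has positive
dimension. Furthermore, the extension
$$0\to\Omega_X\to\cJ(-1)\to\cO_X\to0$$
has class a non-zero multiple of $h$, so $H^1(X,\cJ(-1))=0$ by Theorem
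\ref{thm:known}(iii). Both vanishings pass to $Z$ by the lemma of
Enriques--Severi--Zariski. In particular, the first group in
\eqref{eq:three} is zero.

The bundle $\cJ(-1)|_Z$ has a filtration with quotients $\cO_Z$,
$\Omega_Z$ and $\cO_Z(-d_j)$. Since $k-c\geq3$, Theorem \ref{thm:lp}
gives $H^2(Z,\cL\otimes\cJ(-1))=0$. Together with
$H^1(Z,\cJ(-1))=0$, this shows that the second group is zero.

For the third one, we use the exact sequence
$$0\to\Sym^2\cL\to\cL\otimes W\to\Lambda^2W\otimes\cO_Z\to
\Lambda^2\cF\to0.$$
Theorem \ref{thm:lp} yields $H^2(Z,\cO_Z(-1))=H^3(Z,\cL(-1))=0$.
Finally, $(\Sym^2\cL)(-1)$ is a direct summand of $\Lambda^2\cG^*$ for
the ample bundle $\cG:=\cL^*\oplus\cL^*(1)$ of rank $2c$. As
$k-2c+1=4$, the same theorem gives $H^4(Z,(\Sym^2\cL)(-1))=0$. This
proves \eqref{eq:three}.
\end{proof}

The proof of Theorem \ref{thm:smooth} combines Proposition
\ref{prop:pairs} with the classical fact that a vector field on a
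variety is tangent to its singular locus:

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We first show that the general fibre of $\psi$ is irreducible. For
general $z$, the fibres $\sigma^{-1}(z)$ and $\psi^{-1}(z)$ are smooth
of pure dimensions $\delta$ and $\delta-1$. Since $X$ is not a
hypersurface, a general secant line meets it in only two points. So
the first projection maps a dense open subset of $\sigma^{-1}(z)$
injectively onto a dense subset of $\Sigma_z$, and $\sigma^{-1}(z)$ is
irreducible. By \eqref{eq:affine}, its divisor $\psi^{-1}(z)$ has
affine complement. Hence this divisor is connected
\cite[Ch.~II, Corollary 6.2]{har}, and thus irreducible.

Consequently, $\cT\times_{SX}\cT$ contains only one irreducible closed
subset of dimension $s+2(\delta-1)$ that dominates $SX$. In the
notation of Proposition \ref{prop:pairs}(ii), it is $W_{X\times X}$.
Since $W_R$ projects onto $R$, no proper subvariety $R$ can satisfy
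the hypotheses of that statement. In other words,
\begin{equation}\label{eq:codim}
\operatorname{codim}R_i>i\qquad\text{for }1\leq i<\delta/2.
\end{equation}

Assume now that $\Sing SX$ has a component $P$ of codimension
$i<\delta/2$, and let $z\in P$ be general. Then $z\notin X$, because
$s-n=n+1-\delta>i$. A component of $\psi^{-1}(P)$ dominating $P$ has
codimension at most $i$ in $\cT$, hence exactly $i$ by Lemma
\ref{lem:jump}. Therefore $\dim\psi^{-1}(z)=\delta-1$. Every component
of $\sigma^{-1}(z)$ has dimension at least $\delta$ and meets $\cE$ by
\eqref{eq:affine}. So it has dimension exactly $\delta$ and is not
contained in $\cE$.

Let $\mu:\hat X\times\hat X\to\widehat{SX}$ be the addition map. By
the above, its fibre over a general point of $\hat P$ is non-empty of
pure dimension $\delta$. Choose a component of $\mu^{-1}(\hat P)$
dominating $\hat P$, and let $(\tilde x,\tilde y)$ be a general point
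of it, with sum $\tilde z$. This component has codimension $i$, so its
image in $X\times X$ has codimension at most $i$. Thus $\eps(x,y)<i$
by \eqref{eq:codim}, and the image $\hat T_x+\hat T_y$ of $d\mu$ has
dimension greater than $\dim\hat P$. Take $\lambda\in V^*$ vanishing
on $T_{\tilde z}\hat P$ but not on $\hat T_x+\hat T_y$.

Let $G\subset\hat X\times\hat X$ be a general germ of submanifold of
dimension $s+1$ through $(\tilde x,\tilde y)$. Then $\mu$ induces a
finite surjective map, say of degree $e$, from $G$ onto the normal
germ $(\widehat{SX},\tilde z)$. Moreover $d(\lambda\circ\mu)\neq0$ on
$G$, so $G$ carries a vector field $\partial$ with
$\partial(\lambda\circ\mu)=1$. By normality, the trace of a
holomorphic function on $G$ is holomorphic. Since the trace is linear
over the local ring of $\widehat{SX}$, the formula
$$v(f):=\frac1e\operatorname{tr}\big(\partial(f\circ\mu)\big)$$
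defines a derivation of that ring, and $v(\lambda)=1$. The flow of $v$
preserves the singular locus, which is $\hat P$ near $\tilde z$. So
$v$ is tangent to $\hat P$, and $v(\lambda)$ vanishes at $\tilde z$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary
\ref{cor:main}]
If $\delta\geq4c+7$, then $\Sing SX$ has codimension at least
$\delta/2>2c+3$ by Theorem \ref{thm:smooth}. This contradicts Theorem
\ref{thm:singular}. The corollary is the case $c=1$, as a hypersurface
which is non-singular in codimension one is normal.
\end{proof}

\begin{remark}\label{rem:limits}
(i) For $E^{16}\subset\p^{26}$ we have $c=1$, and $R_1$ consists of
the pairs of points lying on a line of $E^{16}$. This set has
codimension $5$. So the vanishing argument cannot work with $k=4$, and
a further idea is needed to pass from $10$ to $8$.

(ii) Theorem \ref{thm:main} cannot be reduced to the case $c=1$ by a
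general projection. Such a projection preserves $X$ and $\delta$, but
not the normality of $SX$.
\end{remark}

\section{A result on pairs of tangent spaces}\label{sec:tangent}
Here we prove the two statements used in Section \ref{sec:proofs}.
Neither needs any hypothesis on the singularities of $SX$ or on the
entry loci. The first one is an application of the Barth--Larsen
theorem to the tangent map (cf.\ \cite{fed} for a recent application
to the conormal variety, and \cite{b-o} for the relation between the
tangent map and twisted symmetric differentials).

\begin{lemma}\label{lem:jump}
Let $D\subset\cT$ be an irreducible closed subvariety of codimension
$i<\delta/2$. Then $\dim\psi(D)\geq s-i$. In particular, the closed
set $K\subset\cT$ of points at which the fibre of $\psi$ has dimension
greater than $\delta-1$ has codimension at least $\delta/2$.
\end{lemma}

\begin{proof}
Let $\zeta:=c_1(\psi^*\cO(1))$. Then $\zeta^{s+1}=0$ and
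$h^{\delta-1}\zeta^s>0$. By Theorem \ref{thm:known}(iii) and the
projective bundle formula, $[D]=\sum_{j=0}^ia_jh^j\zeta^{i-j}$ in
$H^{2i}(\cT,\mathbb Q)$. Let $j$ be the largest index with
$a_j\neq0$. Then
$$[D]\cdot h^{\delta-1-j}\zeta^{s-i+j}=a_jh^{\delta-1}\zeta^s\neq0,$$
whence $\dim\psi(D)\geq s-i$. On the other hand, a component of $K$ of
codimension $i$ has fibres of dimension at least $\delta$, so its
image has dimension at most $2n-i-\delta=s-i-1$.
\end{proof}

The idea of the second one is to look at
$$\cT\times_{SX}\cT=\{(x,y,z)\mid z\in T_xX\cap T_yX\}$$
in two ways. Over $X\times X$ it is a family of linear spaces whose
dimension is governed by $\eps$. Over $SX$ its fibres are controlled
by Lemma \ref{lem:jump}.

\begin{proposition}\label{prop:pairs}
Let $R\subset X\times X$ be an irreducible closed subvariety of
codimension $i$, where $0\leq i<\delta/2$.
\begin{enumerate}
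\item[(i)] The lines $\langle x,y\rangle$ with
$(x,y)\in R\setminus\Delta$ sweep out a variety of dimension at least
$s-i$.
\item[(ii)] Assume $\eps\geq i$ on $R$. Then $\eps=i$ on a dense open
subset $R^\circ\subset R$. The closure $W_R$ of
$\{(x,y,z)\mid(x,y)\in R^\circ,\ z\in T_xX\cap T_yX\}$ is irreducible
of dimension $s+2(\delta-1)$, and it dominates $SX$.
\end{enumerate}
\end{proposition}

\begin{proof}
Project $X$ isomorphically into $\p^s$. The diagonal of
$\p^s\times\p^s$ meets every subvariety of dimension at least $s$, and
$\dim R=2n-i\geq s$. So $R$ meets $\Delta$. It is not contained in
$\Delta$, as $i<n$. Let $R'\subset Y$ be the strict transform of $R$,
and let $C$ be a component of $R'\cap E$. Then $\dim C=2n-i-1$. The
tangent lines $\ell_p$ with $p\in C$, together with their points of
contact, sweep out a subvariety $D\subset\cT$ of codimension $i$. By
Lemma \ref{lem:jump}, $\dim\psi(D)\geq s-i$. As these tangent lines
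are limits of secant lines given by $R$, this proves (i).

Let us prove (ii). Take a general $p\in C$, lying over $x_0\in X$, and
a general $z_0\in\ell_p$. Put $q:=(p,z_0)\in\cE$. Since
$\dim\psi(D)\geq s-i>n$, we have $z_0\notin X$, and $d\sigma$ has rank
at least $s-i$ on $T_q\cE$. Let $\cS_R\subset\cS$ be the
$\p^1$-bundle over $R'$. By hypothesis, the map $d\sigma$ on $T\cS$
has rank at most $s-i$ at a general point of $\cS_R$, and hence at all
its points. So the rank is exactly $s-i$ on a neighbourhood of $q$ in
$\cS_R$. In particular, $\eps=i$ on a dense open subset of $R$, and
$W_R$ is irreducible of dimension
$$(2n-i)+(\delta-1+i)=s+2(\delta-1).$$

We claim that $W_R$ contains a point $(x,y,z)$ such that neither
$(x,z)$ nor $(y,z)$ belongs to $K$. Such points form an open subset of
$W_R$ whose fibres over $SX$ have dimension at most $2(\delta-1)$. So
the claim implies that $W_R$ dominates $SX$.

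To prove the claim, note that $d\sigma$ has the same rank on $T_q\cE$
and on $T_q\cS$. Thus its kernel at $q$ is not contained in $T_q\cE$.
Being invariant under $\iota$, the kernel contains a
$(-1)$-eigenvector. Since the rank is constant, we can extend this
vector to a section $\eta$ of $\ker d\sigma\subset T\cS|_{\cS_R}$ near
$q$.

Let $t$ be a local equation of $\cE$ at $q$. As $z_0\neq x_0$, the
three projections $x,y,z$ of $\cS$ have nowhere vanishing holomorphic
lifts to $V$ near $q$ such that
$$\tilde x-\tilde y=t\tilde z.$$
We have $d\tilde z(\eta)=\kappa\tilde z$ for some holomorphic function
$\kappa$ on $\cS_R$. Differentiating along $\eta$, we get
$$d\tilde x(\eta)-d\tilde y(\eta)=b\tilde z,\qquad
b:=dt(\eta)+\kappa t,$$
and $b(q)\neq0$ by $(*)$. Eliminating $\tilde z$ gives a vector
$$\xi:=b\tilde x-t\,d\tilde x(\eta)=b\tilde y-t\,d\tilde y(\eta)
\in\hat T_x\cap\hat T_y.$$
So $(x,y,[\xi])\in W_R$ at the points of $\cS_R\setminus\cE$ close to
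$q$. When such a point tends to $q$, the point $[\xi]$ tends to $x_0$.
Moreover, by $(*)$, both lines $\langle x,[\xi]\rangle$ and
$\langle y,[\xi]\rangle$ are defined and tend to $\ell_p$. Therefore
$(x,[\xi])$ and $(y,[\xi])$, seen in the blow-up $\cE$ of $\cT$, both
tend to the point $(p,x_0)$ of the exceptional divisor. This divisor
is a copy of $E$. By Lemma \ref{lem:jump}, the strict transform of $K$
meets it in a set of dimension at most
$$\dim K-1<2n-i-1=\dim C.$$
Since $p\in C$ is general, $(p,x_0)$ is not in that set. Hence
$(x,[\xi])$ and $(y,[\xi])$ eventually lie outside $K$, and the claim
is proved.
\end{proof}

\end{document}
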